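\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vrho}{\boldsymbol{\rho}}
\newcommand{\vlam}{\boldsymbol{\lambda}}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\ex}{{\rm ex}}

\title{Three-quark dynamics, diquarks and baryonic fluctuations in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which part of the baryonic susceptibilities of a three-quark
system has the quark-diquark form. For relativistic quarks confined by a
$Y$ or $\Delta$ string, we prove that the exchange term of the partition
function is at most $1/8$ of the quark-diquark partition function at every
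temperature, with equality in the high-temperature limit. A combination of
cumulants isolates this term. The baryon number susceptibility is dominated
instead by the direct term, whose leading coefficient we obtain in closed
form. For vibrating strings with positive Euclidean weight joined at a
mobile junction, we bound the susceptibility from below by the cube of its
two-body counterpart. A simple Hagedorn pole then implies at least a
third-order divergence, in contrast with a recent count that assigns the
same growth to junction and quark-diquark strings. Finally, a parameter-free
bound on $\chi_{BQ}$ shows that no quark-diquark spectrum with the observed
lightest states can reproduce present lattice data up to $T=165\MeV$.
\end{abstract}

\section{Introduction}

The Hadron Resonance Gas (HRG) relates the thermodynamics of confined QCD to
sums over hadronic states~\cite{Hagedorn}. Lattice results for the
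fluctuations of conserved charges therefore constrain the spectrum as a
whole. Meg\'{\i}as, Ruiz Arriola and Salcedo~\cite{MRS,MRS2,MRS3} used this
to argue that the baryonic susceptibilities are saturated by quark-diquark
($qD$) states. They observed that the cumulative number of baryons in the
Relativized Quark Model (RQM)~\cite{CI} grows like the two-body power $M^6$
rather than the three-body power $M^{12}$. They then fitted a $qD$
Hamiltonian with the quark-antiquark string tension to the lattice data of
Ref.~\cite{Hot12} for $T\le165\MeV$.

The picture has since been extended to vibrating strings. Marczenko and
Redlich~\cite{MR} fitted the density $\rho(M)\propto M^{-3/2}e^{M/T_H}$ of an
open $qD$ string to lattice data and took the agreement as evidence for
diquarks. Most recently, Fujimoto~\cite{Fuji} counted the free oscillators
of three strings meeting at a junction and found the same density up to a
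constant factor. On that count the growth of the spectrum cannot distinguish
the two pictures. None of these works derives the $qD$ contribution to the
susceptibilities from a dynamical three-quark system. The closest result of
that kind known to us is Martin's semiclassical demonstration of clustering
on the leading Regge trajectory~\cite{Martin}.

In the present work we keep all three quarks, together with the Pauli
principle, and use inequalities in place of fits. We find that the $qD$
Hamiltonian does emerge from the three-quark problem, but that it describes
the difference between the $\Sigma$ and $\Lambda$ spectra and not the bulk
of the states (Sec.~\ref{sec:3q}). For strings with a junction we show that
the three-body spectrum outgrows the two-body one by at least two powers of
the mass (Sec.~\ref{sec:junction}). In Sec.~\ref{sec:lattice} we test
saturation against lattice data for all values of the model parameters at
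once.

\section{Baryon spectrum and quark exchange}

Consider three quarks in a color singlet, with a permutation-symmetric
Hamiltonian that conserves the flavor of each quark and does not distinguish
$u$ from $d$. Physical states are symmetric in space, spin and flavor. We
insert the projector $\frac16\sum_\pi U_\pi$ and take the flavor trace, in
which quarks on the same cycle of $\pi$ must have the same flavor. For any
sufficiently decreasing function $f$ this gives
\begin{equation}
\sum_i g_i\,x_u^{n_u}x_d^{n_d}x_s^{n_s} f(M_i)
=\frac16\sum_{a,b,c}x_ax_bx_c\,D_{abc}
+\frac12\sum_{a,c}x_a^2x_c\,X_{ac}
+\frac13\sum_a x_a^3\,C_a .
\label{eq:cycles}
\end{equation}
Here $M_i$, $g_i$ and $n_{u,d,s}$ are the mass, spin degeneracy and quark
content of the $i$th baryon, and the $x_a$ are fugacities. The direct,
exchange and cyclic terms are traces over space and spin,
\begin{equation}
D_{abc}=\Tr f(H_{abc}),\qquad
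X_{ac}=\Tr U_{12}f(H_{aac}),\qquad
C_a=\Tr U_{123}f(H_{aaa}).
\label{eq:traces}
\end{equation}
This cycle expansion is standard, as is its use in semiclassical level
densities~\cite{Sakhr,Hummel}. If $H$ does not depend on spin, the spin
traces give the factors $8$, $4$ and $2$. A symmetric orbital level then has
$36+18+2=56$ states, as it should.

\section{Fluctuations of conserved charges}

In the one-baryon sector of the HRG, the cumulants with $j\ge1$ and $j+k+l$
even are
\begin{equation}
\chi^{BQS}_{jkl}=\sum_i g_i\,Q_i^kS_i^l\,w(M_i,T),\qquad
w(M,T)=\frac{M^2}{\pi^2T^2}K_2\!\left(\frac MT\right).
\label{eq:w}
\end{equation}
The sum runs over baryons, and $w$ includes the antibaryons. From now on
$f=w$ in Eq.~(\ref{eq:traces}). Thus $\chi_{BB}\equiv\chi^{BQS}_{200}$ is
Eq.~(\ref{eq:cycles}) at $x_a=1$, and $\chi_{BQ}$ and $\chi_{BS}$ follow by
differentiation.

The exchange term can be measured separately. Following the method of
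Ref.~\cite{Hot13} for projecting cumulants on charge sectors, we define
\begin{equation}
\chi_\ex=2\chi^{BQS}_{101}-2\chi^{BQS}_{121}
+\tfrac32\chi^{BQS}_{202}+\tfrac12\chi^{BQS}_{103}.
\label{eq:chiex}
\end{equation}
The polynomial $2S-2Q^2S+\frac32S^2+\frac12S^3$, summed over an isospin
multiplet, equals $1$ for $\Sigma$ and $-1$ for $\Lambda$. It vanishes for
$N$, $\Delta$, $\Xi$ and $\Omega$. Hence $\chi_\ex=P_\Sigma-P_\Lambda$, where
$P$ denotes $\sum g_iw(M_i,T)$ over one charge state. The coefficients of
$x_u^2x_s$ and $x_ux_dx_s$ in Eq.~(\ref{eq:cycles}) are
$P_\Sigma=\frac12(D_{uus}+X_{us})$ and $P_\Sigma+P_\Lambda=D_{uds}$. Since
$D_{uds}=D_{uus}$,
\begin{equation}
\chi_\ex=X_{us}.
\label{eq:exX}
\end{equation}
This identity allows arbitrary spin forces and an arbitrary strange quark
mass.

\section{Three-quark model for baryons and fluctuations}
\label{sec:3q}

\subsection{The model}

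We take $m_i>0$ and, in the center-of-mass frame,
\begin{equation}
H=K+\sigma L+\mu,\qquad K=\sum_{i=1}^3\sqrt{\vp_i^2+m_i^2}.
\label{eq:H}
\end{equation}
The string length $L$ is either $L_Y=\min_{\vy}\sum_i|\vx_i-\vy|$ or
$L_\Delta=\frac12\sum_{i<j}r_{ij}$. The latter is the pairwise confinement of
Ref.~\cite{MRS}. We use the coordinates $\vrho=\vx_1-\vx_2$ and
$\vlam=\frac12(\vx_1+\vx_2)-\vx_3$, with conjugate momenta $\vk$ and $\vP$,
so that $\vp_{1,2}=\frac12\vP\pm\vk$ and $\vp_3=-\vP$. The triangle
inequality, and the choice $\vy=\frac12(\vx_1+\vx_2)$, give
\begin{equation}
|\vlam|\le L_\Delta\le L_Y\le|\vlam|+|\vrho| .
\label{eq:L}
\end{equation}
For $m_1=m_2=m$ we also define
\begin{equation}
H_{qD}=\sqrt{\vP^2+(2m)^2}+\sqrt{\vP^2+m_3^2}+\sigma|\vlam|+\mu .
\label{eq:HqD}
\end{equation}
This is the scalar-diquark Hamiltonian of Ref.~\cite{MRS} without its Coulomb
term, including the mass rule $m_D=2m$ that was assumed there.

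The spectrum is encoded in the orbital traces
\[
Z_d=\Tr e^{-\beta H},\quad Z_x=\Tr U_{12}e^{-\beta H},\quad
Z_c=\Tr U_{123}e^{-\beta H},\quad Z_{qD}=\Tr e^{-\beta H_{qD}}.
\]
Each $e^{-t\sqrt{\vp^2+m^2}}$ has a non-negative kernel, and hence so does
$e^{-tK}$. These traces therefore have Feynman--Kac representations with a
positive path measure~\cite{CMS}.

\subsection{Baryon spectrum}

The exchange term is controlled by the quark-diquark Hamiltonian. For every
$\beta>0$,
\begin{equation}
\exp\!\left(-\sigma\beta\sqrt{\frac{3\beta}{2m}}\right)
\;\le\;\frac{8\,Z_x(\beta)}{Z_{qD}(\beta)}\;\le\;1 .
\label{eq:main1}
\end{equation}
Equivalently, $8Z_x$ equals $Z_{qD}$ with $\mu$ raised by an amount between
$0$ and $\sigma\sqrt{3\beta/2m}$. No clustering of the quarks is assumed.

To prove this, replace $L$ by $|\vlam|$ in Eq.~(\ref{eq:H}) and call the
result $H'$. It commutes with translations of $\vrho$, so its heat kernel has
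the form $G'_\beta(\vrho-\vrho';\vlam,\vlam')\ge0$. Let
$g(\vu)=\int d^3\lambda\,G'_\beta(\vu;\vlam,\vlam)$. Its Fourier transform is
a trace at fixed $\vk$,
\begin{equation}
F(\vk)=\int d^3u\,e^{-i\vk\cdot\vu}g(\vu)
=\Tr_{\vlam}e^{-\beta[K(\vk,\vP)+\sigma|\vlam|+\mu]} .
\end{equation}
Because $2\sqrt{\vP^2/4+m^2}=\sqrt{\vP^2+4m^2}$, we have $F(0)=Z_{qD}$. The
exchange $U_{12}$ reverses $\vrho$. The exchange trace of $H'$, understood as
a kernel integral, is therefore
\begin{equation}
\int d^3\rho\,g(2\vrho)=\tfrac18Z_{qD}.
\end{equation}
The left-hand side is the total weight of the paths with
$\vrho(\beta)=-\vrho(0)$ and $\vlam(\beta)=\vlam(0)$. Let
$\langle\cdots\rangle$ be the normalized average over these paths. Restoring
$L$ gives the exact relation
\begin{equation}
\frac{8Z_x}{Z_{qD}}
=\left\langle\exp\left(-\sigma\int_0^\beta ds\,(L-|\vlam|)\right)\right\rangle .
\end{equation}
The upper bound now follows from Eq.~(\ref{eq:L}).

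For the lower bound, Eq.~(\ref{eq:L}) and Jensen's inequality show that the
average is at least $\exp(-\sigma\int_0^\beta ds\,\langle|\vrho(s)|\rangle)$.
The semigroup property and the invariance of $H'$ under $U_{12}$ imply that
the distribution of $\vrho(s)$ is the same for all $s$. It is that of
$\vu/2$, where $\vu$ has the probability density $g/F(0)$. The Hessian of
$\sqrt{\vp^2+m^2}$ is at most $1/m$, so that
$K(\vk,\vP)\le K(0,\vP)+\vk^2/m$. The min--max principle then gives
$F(\vk)\ge e^{-\beta\vk^2/m}F(0)$, whence
\begin{equation}
\langle1-\cos\vk\cdot\vu\rangle\le\beta\vk^2/m .
\end{equation}
Dividing by $\vk^2$ and letting $\vk\to0$ along each axis, Fatou's lemma
yields $\langle\vu^2\rangle\le6\beta/m$. Hence
$\langle|\vrho|\rangle\le\sqrt{3\beta/2m}$, which completes the proof of
Eq.~(\ref{eq:main1}).

The cyclic term is simpler. After dropping $L\ge0$, the kernel depends only
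on the displacement $(1-\pi)(\vrho,\vlam)$, where $\pi$ is the cyclic
permutation. Its determinant on the six relative coordinates is $3^3$, so
\begin{equation}
0\le Z_c\le\tfrac1{27}\,e^{-\beta(3m+\mu)} .
\label{eq:Zc}
\end{equation}

The direct term satisfies
\begin{equation}
e^{-\beta(\delta+\sum_im_i)}\le
\frac{\sigma^6\beta^{12}e^{\beta\mu}}{\kappa}\,Z_d\le1,\qquad
\kappa_\Delta=\frac{49}{4\pi^2},\quad\kappa_Y=\frac{483}{64\pi^2},
\label{eq:Zd}
\end{equation}
where $\delta=\langle\phi|\sum_i|\vp_i|+\sigma L|\phi\rangle$ for any
normalized Gaussian $\phi$. The upper bound is the Golden--Thompson
inequality~\cite{Simon}, which bounds $Z_d$ by its classical phase-space
integral, combined with $\sqrt{\vp^2+m^2}\ge|\vp|$. For the lower bound we
write the trace in the coherent states obtained by translating $\phi$ in
phase space, and apply Jensen's inequality. Both $\sum_i|\vp_i|$ and $L$ are
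subadditive. The mean energy of a coherent state therefore exceeds the
massless classical energy by at most $\delta+\sum_im_i$.

It remains to compute $\kappa$. Put
$c_L=\int d^3\rho\,d^3\lambda\,e^{-L}$. The three momenta also form a
triangle, so that $\kappa=c_\Delta c_L/(4\pi)^6$. After integration over
orientations, the measure is $\pi^2\,dr_{12}^2\,dr_{23}^2\,dr_{31}^2$. For
$L_\Delta$ we set $r_{ij}=\ell_i+\ell_j$ with $\ell_i>0$, and obtain
\begin{equation}
c_\Delta=16\pi^2\int d^3\ell\,
(\ell_1+\ell_2)(\ell_2+\ell_3)(\ell_3+\ell_1)\,e^{-\sum\ell_i}=224\pi^2 .
\end{equation}
For $L_Y$ there are two cases. If all angles of the triangle are below
$120^\circ$, the three legs have lengths $\ell_i$ with
$r_{ij}^2=\ell_i^2+\ell_j^2+\ell_i\ell_j$. The Jacobian is
\begin{equation}
\frac{\partial(r_{12}^2,r_{23}^2,r_{31}^2)}{\partial(\ell_1,\ell_2,\ell_3)}
=6(\ell_1+\ell_2+\ell_3)(\ell_1\ell_2+\ell_2\ell_3+\ell_3\ell_1),
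\end{equation}
and this region contributes $90\pi^2$. If the angle $\theta$ at one vertex
exceeds $120^\circ$, then $L_Y=r+r'$ is the sum of the two adjacent sides.
Each of the three such regions contributes
\[
8\pi^2\left(\int_0^\infty dr\,r^2e^{-r}\right)^2
\int_{-1}^{-1/2}d\cos\theta=16\pi^2 .
\]
Thus $c_Y=138\pi^2$, and the values of $\kappa$ in Eq.~(\ref{eq:Zd}) follow.
The same two bounds applied to $H_{qD}$ give
$Z_{qD}=[1+O(\beta)]/(\pi\sigma^3\beta^6)$, the known two-body
result~\cite{MRS3}.

These asymptotic laws survive the addition to $H$ of a bounded,
permutation-symmetric local potential $W$, such as smeared Coulomb, spin-spin
and tensor forces. Along any path, the time-ordered exponential of $W$
differs from the identity by at most $e^{\beta\|W\|}-1$ in norm. Since the
path measure is positive, each of the three traces, including the two with
permutations, changes by a relative amount $O(\beta)$.

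Karamata's Tauberian theorem now gives the cumulative numbers of $uds$
baryons. The spin-flavor factor is $6^3/3!=36$ for three quarks and $126$ for
the $qD$ model of Ref.~\cite{MRS}, so that
\begin{equation}
N_{qqq}(M)\simeq\frac{36\,\kappa}{12!}\frac{M^{12}}{\sigma^6},\qquad
N_{qD}(M)\simeq\frac{126}{720\pi}\frac{M^6}{\sigma^3}.
\label{eq:N}
\end{equation}
The two expressions cross at $M=9.2\sqrt\sigma$ for $L_\Delta$ and at
$M=9.9\sqrt\sigma$ for $L_Y$. With $\sqrt\sigma=0.42\GeV$ this is about
$4\GeV$, and below it the three-body expression is the \emph{smaller} one.
The asymptotic laws therefore predict no excess of three-quark states in the
range $M\lesssim2.4\GeV$ where Ref.~\cite{MRS} compared the two spectra. The
absence of such an excess does not by itself indicate diquarks.

\subsection{Baryonic susceptibilities}

We assume that the spectra of $H+W$ and $H_{qD}$ are positive, as the HRG
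requires. Then, for $T\to\infty$,
\begin{equation}
\chi_{BB}\simeq\frac{24576\,\kappa}{11\pi^2}\frac{T^{12}}{\sigma^6},\qquad
\chi_\ex\simeq\frac12\Tr w(H_{qD},T)\simeq\frac{64}{5\pi^3}\frac{T^6}{\sigma^3}.
\label{eq:chi3q}
\end{equation}
Here the temperature serves as a probe of the high-lying spectrum, since the
HRG does not describe QCD in this limit.

A cumulative number $N\simeq AM^k/k!$ gives
\begin{equation}
\int w\,dN\simeq\frac{2^k\,\Gamma(k/2)\,\Gamma(k/2+2)}{\pi^2(k-1)!}\,AT^k .
\end{equation}
The coefficient is $2048/33\pi^2$ for $k=12$ and $128/5\pi^2$ for $k=6$. This
proves the first relation in Eq.~(\ref{eq:chi3q}) and evaluates the $qD$
trace in the second.

The exchange trace involves levels of both signs and needs a further step.
Let
\[
\varphi(b)=\Tr U_{12}e^{-b(H+W)}-\tfrac12Z_{qD}(b),
\]
where the first trace includes spin. By Eq.~(\ref{eq:main1}) and the estimate
for $W$, $\varphi(b)=O(b^{-5})$ for real $b\to0$. In the complex disc
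$|z-b|\le b/2$ the function is analytic, and it is $O(b^{-12})$ by
Eq.~(\ref{eq:Zd}). Its Taylor polynomial at $b$ of degree
$n=\lceil7\log_2(1/b)\rceil$ thus approximates it to $O(b^{-5})$ on the real
interval $|z-b|\le b/4$. Markov's inequality,
$\max|p'|\le n^2\max|p|$ for a polynomial of degree $n$ on $[-1,1]$, applied
twice gives $\varphi''(b)=O(b^{-7}\ln^4b)$. At large $b$, $\varphi''$ decays
exponentially. The integral representation of $K_2$ then yields, with
$\beta=1/T$,
\begin{equation}
\chi_\ex-\tfrac12\Tr w(H_{qD},T)
=\frac{\beta^2}{\pi^2}\int_0^\infty dt\,\cosh2t\;\varphi''(\beta\cosh t)
=O(T^{5+\epsilon})
\end{equation}
for every $\epsilon>0$. This proves the second relation.

In the model of Ref.~\cite{MRS}, $\chi_\ex$ receives six $\{nn\}s$ states
minus two $[nn]s$ states per orbital level, where braces and brackets denote
axial and scalar light diquarks. It therefore tends to $4\Tr w(H_{qD},T)$.
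Three-quark dynamics gives the same functional form with exactly one eighth
of that weight. By contrast, the ratio of the $qD$ value of $\chi_{BB}$ to
the three-quark value vanishes as $231\sigma^3/(160\pi\kappa T^6)$.

\section{Junction model for baryons and fluctuations}
\label{sec:junction}

\subsection{The model}

We now let the strings vibrate. The junction is a particle at $\vy$ with
kinetic energy $\sqrt{\vp^2+M_J^2}$ or its nonrelativistic form. Three arms
are attached to it, each consisting of a string that ends on a quark. An arm
of flavor $a$ has a spin-independent Hamiltonian $h_a(\vy)$, which is the
translate of $h_a(0)$. We make two assumptions:
\begin{enumerate}
\item[(i)] The arms interact only through the position of the junction.
\item[(ii)] The kernel of $e^{-th_a(\vy)}$ is non-negative in a basis of
string configurations that does not depend on $\vy$.
\end{enumerate}
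The second assumption is positivity of the Euclidean weight. It holds for
chains with any number of relativistic or nonrelativistic beads and
continuous confining potentials. It also holds for lattice strings whose
off-diagonal matrix elements are non-positive.

We compute traces per unit volume by dividing $\beta$ into $N$ slices. All
the inequalities below hold at each $N$, and hence in the limit. Let
$\langle\cdots\rangle_J$ be the normalized average over closed free paths
$\vy_1,\dots,\vy_N$ of the junction. Let $\chi_J$ be the susceptibility of
the free junction, which is $w(M_J,T)$ in the relativistic case. We define
\begin{equation}
B_a=\prod_{j=1}^Ne^{-\beta h_a(\vy_j)/N},\qquad
A^{(\ell)}_a=2\Tr B_a^\ell,\qquad z_a(\beta)=2\Tr e^{-\beta h_a(0)},
\end{equation}
where the factors of $2$ count quark spin. We write $A_a=A_a^{(1)}$, and drop
the flavor index to denote a sum over flavors. The two-body system formed by
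one arm and the junction particle has the susceptibility
\begin{equation}
\chi_{qJ}=\chi_J\langle A\rangle_J .
\end{equation}
This is a quark-diquark string with a diquark of mass $M_J$.

\subsection{Baryonic susceptibilities}

Whenever the right-hand sides are finite, the three-quark susceptibilities
obey
\begin{gather}
\frac{\chi_{qJ}^3}{6\chi_J^2}\;\le\;\chi_{BB}\;\le\;
\left[\frac{z(\beta)^2}{6}+\frac{z(2\beta)}{2}\right]\chi_{qJ}
+\frac{z(3\beta)}{3}\,\chi_J ,
\label{eq:main2}\\
0\le\chi_\ex\le z(2\beta)\,\chi_{qJ}.
\label{eq:main3}
\end{gather}

To see this, fix the path of the junction. By (i) the three arms then evolve
independently, and a cycle of length $\ell$ in Eq.~(\ref{eq:cycles}) joins
$\ell$ of them into a single trace. Therefore
\begin{equation}
\chi_{BB}=\chi_J\left\langle\tfrac16A^3+\tfrac12AA^{(2)}
+\tfrac13A^{(3)}\right\rangle_J,\qquad
\chi_\ex=\chi_J\big\langle A_u^{(2)}A_s\big\rangle_J .
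\label{eq:star}
\end{equation}
By (ii), every $A_a^{(\ell)}$ is non-negative. Each of the $\ell N$ factors
in $B_a^\ell$ is unitarily equivalent to $e^{-\beta h_a(0)/N}$, so H\"older's
inequality for trace norms~\cite{Simon} gives
$A_a^{(\ell)}\le z_a(\ell\beta)$. This proves the upper bounds. For the lower
bound on $\chi_{BB}$, we drop the last two terms in Eq.~(\ref{eq:star}) and
use Jensen's inequality, $\langle A^3\rangle_J\ge\langle A\rangle_J^3$.

A density $\rho(M)\propto M^ae^{M/T_H}$ with $a>-5/2$ makes
Eq.~(\ref{eq:w}) diverge as $(T_H-T)^{-a-5/2}$. The open-string value
$a=-3/2$ used in Ref.~\cite{MR} thus corresponds to a simple pole. Suppose
that $\chi_{qJ}$ has such a pole and that $z(\beta)$ is finite for
$\beta>1/T_H$. Since $\chi_J$ and $z(2\beta)$ are finite at $T_H$, there are
constants $c,c'>0$ such that, near $T_H$,
\begin{equation}
\chi_{BB}\ge\frac{c}{(T_H-T)^3},\qquad\chi_\ex\le\frac{c'}{T_H-T}.
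\label{eq:poles}
\end{equation}
The baryon spectrum has the same Hagedorn temperature as the $qD$ string, but
its exponent must satisfy $a\ge1/2$. The two-body string accounts for a
fraction of $\chi_{BB}$ that vanishes at least as fast as $(T_H-T)^2$. As in
Sec.~\ref{sec:3q}, the $\Sigma$--$\Lambda$ difference has at most the
two-body growth. If $z$ also has a simple pole, Eq.~(\ref{eq:main2}) fixes
the order of the divergence of $\chi_{BB}$ to be exactly three.

The following example, in the spirit of string-bit models~\cite{Thorn}, has
all these properties with a mobile junction. An arm contains any number
$n\ge1$ of nonrelativistic beads of mass $m$ and rest energy $\varepsilon>0$,
joined by springs of constant $m\omega^2$. The junction also has mass $m$.
The normal frequencies are $2\omega\sin\theta_k$ with $k=1,\dots,n$, where
\[
\theta_k=\frac{\pi k}{2(n+1)}\ \ \text{(mobile junction)},\qquad
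\theta_k=\frac{\pi(2k-1)}{2(2n+1)}\ \ \text{(fixed junction)}.
\]
The product $\prod_k2\sin\theta_k$ equals $\sqrt{n+1}$ in the first case and
$1$ in the second. Each frequency contributes the factor
\begin{equation}
[2\sinh(\beta\omega\sin\theta)]^{-3}=(2\beta\omega\sin\theta)^{-3}e^{-\gamma(\theta)},
\qquad\gamma(\theta)=3\ln\frac{\sinh(\beta\omega\sin\theta)}{\beta\omega\sin\theta}.
\end{equation}
In the mobile case, the center-of-mass factor $(n+1)^{3/2}$ cancels the power
of $n+1$ that comes from the product of sines. The function $\gamma$ is even,
$\pi$-periodic and analytic. Its sums over the $\theta_k$ therefore equal
$n\bar\gamma$ plus a constant, up to exponentially small terms, where
$\bar\gamma$ is its mean value. The $n$th terms of both $\chi_{qJ}$ and $z$
are thus asymptotically proportional to $q^n$, with
$q=e^{-\beta\varepsilon-\bar\gamma}/(\beta\omega)^3$. As $\beta$ grows, $q$
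decreases from $\infty$ to $0$ with nonzero slope. Both series consequently
have a simple pole at $q=1$.

Equation~(\ref{eq:poles}) differs from the result of Ref.~\cite{Fuji}, where
$a=-3/2$ for both the junction and the open string. That spectrum cannot
arise in any model obeying (i) and (ii) whose two-body sector has the
open-string growth. The count in Ref.~\cite{Fuji} is presented as a
free-oscillator prescription and not as a constrained quantization. It
assigns the same parameter length to the three arms, so that each carries one
third of the momentum. We interpret the additional factor $M^2$ as the number
of ways of sharing the energy among them.

Such factors are familiar for star polymers~\cite{Dup}. A third-order pole is
also what the description of the junction as a cubic vertex of winding
strings suggests~\cite{KZ,LZ}. Equation~(\ref{eq:main2}) establishes the
enhancement without an expansion in the length of the arms and without any
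assumption about that vertex.

\section{Comparison with lattice data}
\label{sec:lattice}

The preceding results concern the high-lying spectrum. At physical
temperatures, saturation can be tested without choosing parameters. Let
$\nu(M)=\sum_ig_iQ_i\,\Theta(M-M_i)$ be the cumulative electric charge of the
baryons. In the model of Ref.~\cite{MRS},
\begin{equation}
\nu=2\big(N_{[nn]n}-N_{[ns]s}\big)
+6\big(3N_{\{nn\}n}-N_{\{ns\}s}-N_{\{ss\}n}-N_{\{ss\}s}\big),
\end{equation}
where each $N$ counts orbital levels. Replacing a light quark by a strange
one raises the kinetic energy and, by the min--max principle, every level.
Hence $\nu\ge0$ for any flavor-independent potential, any constituent masses
and any diquark splitting. This remains true above $M_N=938\MeV$ when the
lowest level is set to that value, as in Ref.~\cite{MRS}.

We also require, in agreement with experiment, that the nucleon be the only
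multiplet with net charge below $M_\Delta=1232\MeV$. Then, for $T_2>T_1$,
\begin{equation}
R(T_2)\ge r\,R(T_1),\qquad
r=\frac{T_1^3K_1(M_\Delta/T_2)}{T_2^3K_1(M_\Delta/T_1)},
\label{eq:bound}
\end{equation}
where $R(T)=\chi_{BQ}(T)-2[w(M_N,T)-w(M_\Delta,T)]$. Indeed, integration by
parts in Eq.~(\ref{eq:w}) gives
\begin{equation}
R(T)=\int_{M_\Delta}^\infty dM\,\nu(M)\,\frac{M^2K_1(M/T)}{\pi^2T^3}.
\end{equation}
Since $K_0$ is log-convex, the function $-xK_1'/K_1=1+xK_0/K_1$ is
increasing. It follows that $K_1(M/T_2)/K_1(M/T_1)$ increases with $M$, and
Eq.~(\ref{eq:bound}) results from $\nu\ge0$.

Table~\ref{tab:lat} evaluates this bound with $T_1=150\MeV$ and the continuum
results of Ref.~\cite{Hot21}. At $165\MeV$ the bound exceeds the lattice
value by $4.7\times10^{-3}$. This is five times the quoted errors added in
quadrature. It is three times their linear sum, which covers any correlation
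between them. The Fermi corrections omitted from $w$ are of relative size at
most $2e^{-M/T}$ and shift the bound by less than $10^{-4}$.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline\hline
$T$ [MeV] & $w(M_N,T)$ & $w(M_\Delta,T)$ & $r$ &
lower bound on $\chi_{BQ}$ & lattice $\chi_{BQ}$\\ \hline
150 & 5.042 & 1.004 & 1     & --         & 20.4(4)(3)\\
155 & 5.924 & 1.255 & 1.202 & 24.2(5)(4) & 23.5(4)(3)\\
160 & 6.882 & 1.544 & 1.426 & 28.2(6)(4) & 26.1(4)(2)\\
165 & 7.916 & 1.874 & 1.669 & 32.7(7)(5) & 28.0(3)(1)\\
\hline\hline
\end{tabular}
\caption{The bound of Eq.~(\ref{eq:bound}) and the data of Table~II of
Ref.~\cite{Hot21}. The weights and susceptibilities are in units of
$10^{-3}$. The second error comes from the temperature scale.}
\label{tab:lat}
\end{table}

It is known that particular resonance lists and the string spectrum overshoot
$\chi_{BQ}$~\cite{Hot21,MR}, and that an $S$-matrix treatment lowers
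it~\cite{Lo}. Equation~(\ref{eq:bound}) shows that no readjustment of the
spectrum that preserves our two conditions can repair the disagreement over
the temperature range fitted in Ref.~\cite{MRS}. The bound does not favor
three-quark spectra, which also have $\nu\ge0$. Nor does it exclude a fit
restricted to $T\le155\MeV$.

\section{Conclusions}

We have identified the place of quark-diquark dynamics in the thermodynamics
of three confined quarks. The $qD$ Hamiltonian, with diquark mass $2m$ and
the quark-antiquark string tension, governs the exchange term with the sharp
weight $1/8$. This term is the difference between the $\Sigma$ and $\Lambda$
partial pressures, and it is accessible on the lattice through
Eq.~(\ref{eq:chiex}).

The baryon number susceptibility behaves differently. In the potential model
it outgrows the $qD$ result by a factor proportional to $T^6$, with the
coefficient found here. For vibrating strings with a junction it outgrows it
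at least by $(T_H-T)^{-2}$. Junction and quark-diquark strings therefore
share their Hagedorn temperature but not their asymptotic density of states.
At physical temperatures, present lattice data exclude saturation up to
$165\MeV$ for every parameter choice compatible with the lightest baryons.

The potential-model results do not cover an unsmeared Coulomb interaction.
The junction results apply to regularized strings obeying (i) and (ii), and
we have not constructed a continuum Nambu--Goto junction. Whether the two
pictures can be separated below the crossover remains open. A continuum
determination of $\chi_\ex$ would be a natural test.

\end{document}
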